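\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{The two-input vertices generate every bipartite no-signalling polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett \emph{et al.} showed that when two observers have two inputs each, every non-local vertex of the no-signalling polytope is a relabelled $d$-box, the modulo $d$ version of the Popescu-Rohrlich (PR) box. We extend this description to any numbers of inputs and outputs. Every non-local vertex is exactly a finite wiring of $N$-boxes, where $N$ is the common denominator of its probabilities. More generally, we determine for each $d$ which bipartite boxes can be simulated exactly with finitely many $d$-boxes. The answer depends on one integer, fixed by the positions of the zero probabilities. The observers must in general use their boxes in different orders, because a common order produces only solvable permutation groups. It follows from our construction that PR boxes simulate every bipartite box without error at a finite expected cost. On the other hand, there is a finite set of measurements on two qutrits that no finite number of PR boxes can reproduce.
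\end{abstract}

\maketitle

\section{Introduction}

Two distant observers who measure the halves of an entangled state can obtain statistics that no shared classical data would explain \cite{bell}. All that matters about such an experiment is the probability of each pair of outcomes for each pair of settings, so one may think of it as a box with an input and an output at either end. Quantum boxes do not transmit messages. The converse fails, as the example of Popescu and Rohrlich (PR) shows \cite{pr}, and this makes the set of all non-signalling boxes worth understanding.

For fixed numbers of inputs and outputs this set is a polytope. Barrett, Linden, Massar, Pironio, Popescu and Roberts \cite{blmppr} found its vertices for two inputs per party. Up to relabelling, the non-local ones form a single family, the $d$-boxes, whose first member is the PR box. They asked what the vertices are when there are more inputs, and whether all boxes can be built from PR boxes.

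Both questions have been answered for binary outputs, where every vertex is known and is a wiring of PR boxes \cite{jm,bp}. Beyond this the picture is incomplete. There are combinatorial criteria for extremality \cite{koi,ko} and computer enumerations of small cases \cite{ens}. With three inputs and three outputs, 8747 classes of vertices have already been found \cite{ens}. As for simulation, Forster and Wolf proved that PR boxes approximate any bipartite box \cite{fw}, while Dupuis \emph{et al.} proved that no finite set of boxes gives all the $d$-boxes exactly \cite{dupuis}. Bodor, K\'alm\'an and Koniorczyk then converted any $d$-box into any other without error, consuming a random number of copies with finite mean \cite{bkk}. Their parties use the boxes in different orders, an idea that is essential below. To our knowledge, no exact construction of a general vertex has been given once both inputs and outputs may exceed two.

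In this work we show that the $d$-boxes generate every vertex of every bipartite no-signalling polytope, exactly and with a bounded number of copies. The theorem of Ref.~\cite{blmppr} thus holds for any number of inputs if ``relabelling'' is replaced by ``wiring''. We go on to give a necessary and sufficient condition for an arbitrary box to be obtainable from finitely many $d$-boxes, and we evaluate it for maximally entangled states of every dimension above two.

Sec.~\ref{defs} fixes the terminology. Vertices are treated in Sec.~\ref{vertices} and general boxes in Sec.~\ref{conv}, where we also prove the asymptotic irreversibility conjectured in Ref.~\cite{blmppr}. Sec.~\ref{order} determines what is lost when the parties keep to a common order. Sec.~\ref{quantum} concerns quantum correlations, and Sec.~\ref{open} lists what remains open.

\section{Two party correlations}

\subsection{Definitions}\label{defs}

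\paragraph*{Boxes.}
Alice and Bob have inputs $X,Y$ and outputs $a,b$, all from finite sets. A real table $t_{ab|XY}$ is non-signalling if
\begin{equation}\label{ns}
\sum_b t_{ab|XY}=t_{a|X},\qquad \sum_a t_{ab|XY}=t_{b|Y},
\end{equation}
with the first sum independent of $Y$ and the second independent of $X$. Its \emph{weight} $\sum_{a,b}t_{ab|XY}$ is then independent of both inputs. A box is a non-negative non-signalling table of weight one. Boxes form a polytope $\mathcal P$, whose vertices are rational because the constraints have integer coefficients. The \emph{denominator} of a rational box $p$ is the least positive integer $N$ for which $Np$ is an integer table. The boxes with $N=1$ are the local deterministic ones.

\paragraph*{Three families.}
In a \emph{permutation box}, $a$ is uniform on $\Z_N$ and $b=\pi_{XY}(a)$, where each $\pi_{XY}$ is a permutation. An \emph{additive box} is the special case $b=a+F(X,Y) \bmod N$. The \emph{$d$-box}, for $d\geq2$, is the additive box with
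\begin{equation}
b-a=XY \bmod d,\qquad X,Y\in\{0,1\}.
\end{equation}
The PR box is the $2$-box.

\paragraph*{Wirings.}
Let the parties share boxes $q^1,\ldots,q^n$. In a wiring, Alice uses her ends one after another. Her choice of the next box, the input $X_i$ that she gives it, and her final output are functions of $X$ and of the outputs she has seen. Bob does likewise, in an order of his own \cite{blmppr,bp}. We may assume that every box is used. The output strings $(a_i)$ and $(b_i)$ occur with probability
\begin{equation}\label{product}
\prod_{i=1}^n q^i_{a_ib_i|X_iY_i}.
\end{equation}
Wirings are deterministic by definition, and a wiring of wirings is again a wiring. A \emph{simulation} is a mixture of wirings, selected by shared randomness. It is exact unless we say otherwise.

We use two conversions from Ref.~\cite{blmppr}. A $d$-box and a $d'$-box can be wired into a $dd'$-box, and a $dd'$-box can be wired into a $d$-box. Hence $k$ $d$-boxes give an $N$-box whenever $N$ divides $d^k$.

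\subsection{Vertices for any number of inputs}\label{vertices}

\subsubsection{Two PR boxes}

We begin with an example of the mechanism found in Ref.~\cite{bkk}. Alice enters $X$ into a first PR box and then $Xa_1$ into a second. Bob enters $Y$ into the second and then $Yb_2$ into the first. If $XY=0$ their output pairs agree. If $XY=1$, then $(b_1,b_2)=(a_2,a_1\oplus a_2)$. This map fixes $(0,0)$ and permutes the other three pairs cyclically.

It is useful to read this as a computation
\begin{equation}
(a_1,a_2)\to(a_1,b_2)\to(b_1,b_2),
\end{equation}
in which each step shifts one coordinate by a function of the other. Neither party holds the intermediate state. Since a box can be used only once, it may seem that each coordinate can be changed only once. We shall remove this restriction by storing a coordinate as the \emph{sum} of many outputs. The computation can then be as long as we wish.

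\subsubsection{The general case}

\begin{theorem}\label{main}
Let $p$ be a non-local vertex of $\mathcal P$, or any other rational box, with denominator $N\geq2$. If Alice has $m$ inputs, then $p$ is a wiring of at most
\begin{equation}\label{count}
32\,mN^3\lceil\log_2N\rceil
\end{equation}
$N$-boxes. The boxes that are wirings of finitely many $d$-boxes are precisely the rational boxes whose denominator divides a power of $d$.
\end{theorem}

Shared randomness cannot help to simulate a vertex, since every wiring in the mixture must produce that vertex. So a vertex can be simulated with finitely many $d$-boxes if and only if every prime factor of its denominator divides $d$.

The proof needs two lemmas and two protocols. The first lemma is the rational case of the reduction to permutation boxes used in Ref.~\cite{fw}.

\begin{lemma}\label{perm}
A box of denominator $N$ is obtained from a permutation box on $\Z_N$, with the same inputs, by merging outputs locally.
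\end{lemma}

\noindent{\bf Proof.} For each $X$, partition $\Z_N$ into sets $A_{a|X}$ of sizes $Np_{a|X}$. For each $Y$, partition it into sets $B_{b|Y}$ of sizes $Np_{b|Y}$. Given $X$ and $Y$, Eq.~(\ref{ns}) lets us cut each $A_{a|X}$ into pieces of sizes $Np_{ab|XY}$, labelled by $b$, and each $B_{b|Y}$ into pieces of sizes $Np_{ab|XY}$, labelled by $a$. Let $\pi_{XY}$ map piece $b$ of $A_{a|X}$ onto piece $a$ of $B_{b|Y}$. Each party reports which of his or her sets contains the output. \hfill$\Box$

Let $V=\Z_N^2$. A horizontal \emph{shear} of $V$ is a map $(u,v)\mapsto(u+f(v),v)$, and a vertical shear is a map $(u,v)\mapsto(u,v+f(u))$, with $f$ arbitrary. Generation results of the following kind are familiar from the study of block ciphers \cite{eg}.

\begin{lemma}\label{shear}
Every even permutation of $V$ is a product $S_L\cdots S_1$ of $L=32N^2$ shears, with $S_i$ horizontal for odd $i$ and vertical for even $i$.
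\end{lemma}

\noindent{\bf Proof.} Put $o=(0,0)$ and $o'=(1,0)$. For any other point $z$, let $\tau_z$ be the 3-cycle $o\to o'\to z\to o$. Let $R$ be the shear that shifts row $0$ by one step and fixes the other rows. For $v\neq0$, let $C$ be the shear that shifts only column $0$, by $v$ steps. The only point moved by both is $o$, and
\begin{equation}
RCR^{-1}C^{-1}=\tau_{(0,v)}.
\end{equation}
Conjugating by a shift of row $v$ gives $\tau_{(u,v)}$ for any $u$. For $u\neq0,1$, conjugating $\tau_{(u,1)}$ by a shift of column $u$ gives $\tau_{(u,0)}$. Thus each $\tau_z^{\pm1}$ is a product of at most 8 shears.

Now take an even permutation $\sigma$, and make the points $z\neq o,o'$ fixed one at a time. Suppose that $w=\sigma(z)\neq z$. Multiply $\sigma$ on the left by $\tau_z^{-1}$ if $w=o$, by $\tau_z$ if $w=o'$, and by $\tau_z^{-1}\tau_w$ otherwise. The result fixes $z$ and all the points treated earlier. At the end we have an even permutation that moves at most $o$ and $o'$, which is the identity. So $\sigma$ is a product of at most $16N^2$ shears. Inserting identity shears gives the alternating pattern and the stated length. \hfill$\Box$

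Additive boxes are made by van Dam's method of distributed computation \cite{vandam}, carried out modulo $N$. Let $\ell=\lceil\log_2N\rceil$ and write $F(X,Y)=\sum_{j<\ell}2^jF_j(X,Y)$ with $F_j\in\{0,1\}$. Suppose that Alice has $m$ inputs.
\\[1em]
{\bf Protocol 1: $m\ell$ $N$-boxes $\to$ 1 additive box}\\*
The boxes are labelled $(x,j)$, where $x$ is a possible input of Alice and $0\leq j<\ell$.\\
\emph{Alice.} She enters $1$ into box $(x,j)$ if $x=X$, and $0$ otherwise. She outputs $a=\sum_{x,j}2^ja_{xj}\bmod N$.\\
\emph{Bob.} He enters $F_j(x,Y)$ into box $(x,j)$. He outputs $b=\sum_{x,j}2^jb_{xj}\bmod N$.\\

Then $b-a=F(X,Y)$, and $a$ is uniform because the terms with $j=0$ have coefficient one.

Next consider a permutation box. For each $X,Y$, choose an even permutation $\Pi_{XY}$ of $V$ that acts as $\pi_{XY}$ on the first coordinate. One can take $(u,v)\mapsto(\pi_{XY}(u),v)$, followed if necessary by the transposition of $(0,0)$ and $(0,1)$. Let $e_i=(1,0)$ for odd $i$ and $e_i=(0,1)$ for even $i$. Let $[w]_i$ be the coordinate of $w\in V$ that does not change when $e_i$ is added. By Lemma~\ref{shear}, $\Pi_{XY}=S_L^{XY}\cdots S_1^{XY}$ with
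\begin{equation}
S_i^{XY}(w)=w+f_i^{XY}([w]_i)\,e_i .
\end{equation}
{\bf Protocol 2: $L$ additive boxes $\to$ 1 permutation box}\\*
Box $i$ has inputs $(X,\alpha)$ and $(Y,\beta)$, with $\alpha,\beta\in\Z_N$, and satisfies $b_i-a_i=f_i^{XY}(\alpha+\beta)$.\\
\emph{Alice.} She uses the boxes in the order $L,\ldots,1$. Into box $i$ she enters $X$ and $\alpha_i=[\sum_{j>i}a_je_j]_i$. She outputs the first coordinate of $\sum_ja_je_j$.\\
\emph{Bob.} He uses the boxes in the order $1,\ldots,L$. Into box $i$ he enters $Y$ and $\beta_i=[\sum_{j<i}b_je_j]_i$. He outputs the first coordinate of $\sum_jb_je_j$.\\

\noindent{\bf Proof of Theorem~\ref{main}.} Each input in Protocol 2 depends only on outputs that the party has already seen, so the protocol is a wiring. By Eq.~(\ref{product}), a pair of output strings has probability $N^{-L}$ if
\begin{equation}\label{step}
b_i=a_i+f_i^{XY}(\alpha_i+\beta_i)\quad\mbox{for all }i,
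\end{equation}
and probability zero otherwise. Given Alice's string, these equations determine $b_1,b_2,\ldots$ in turn. Her string is therefore uniform. Define
\begin{equation}
w_i=\sum_{j\leq i}b_je_j+\sum_{j>i}a_je_j .
\end{equation}
Since $[e_i]_i=0$, we have $[w_{i-1}]_i=\alpha_i+\beta_i$. Eq.~(\ref{step}) then gives
\begin{equation}
w_i=w_{i-1}+(b_i-a_i)e_i=S_i^{XY}(w_{i-1}).
\end{equation}
Hence $w_L=\Pi_{XY}(w_0)$. Alice holds $w_0$, which is uniform on $V$, and Bob holds $w_L$. The first coordinates are distributed as the permutation box requires.

Each of the $L$ additive boxes has $mN$ inputs for Alice, and costs $mN\ell$ $N$-boxes by Protocol 1. Together with Lemma~\ref{perm} this gives Eq.~(\ref{count}). If $N$ divides a power of $d$, the $N$-boxes can be made from $d$-boxes. Conversely, Eq.~(\ref{product}) shows that all probabilities in a wiring of $n$ $d$-boxes are multiples of $d^{-n}$. \hfill$\Box$

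\subsection{Resource conversions}\label{conv}

Away from the vertices, shared randomness is useful and probabilities may be irrational, so the denominator has to be replaced. Say that a table \emph{fits} the box $p$ if it is non-signalling and vanishes wherever $p$ vanishes. Its entries may be negative. The weights of the integer tables that fit $p$ form a subgroup of $\Z$. This subgroup is non-zero, since it contains the denominator of any vertex that occurs in a convex decomposition of $p$. We call its positive generator the \emph{index}, $\ind(p)$. Signed integer tables with prescribed zeros also underlie the cohomological test for contextuality \cite{abklm}.

For a vertex, the index is the denominator. Indeed, if $t$ fits $p$ and has weight $W$, then $p\pm\epsilon(t-Wp)$ are boxes for small $\epsilon$, which forces $t=Wp$.

\begin{theorem}\label{index}
A box $p$ can be simulated with finitely many $d$-boxes if and only if $\ind(p)$ divides a power of $d$.
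\end{theorem}

In particular, every box can be simulated with finitely many $d$-boxes for some $d$, and which values of $d$ work depends only on where its zeros are. Necessity follows from the next lemma, which extends the divisibility argument of Ref.~\cite{dupuis}.

\begin{lemma}\label{mono}
If $p$ can be simulated with boxes $q^1,\ldots,q^n$, then $\ind(p)$ divides $\prod_i\ind(q^i)$.
\end{lemma}

\noindent{\bf Proof.} There are finitely many wirings of these boxes, so one of them is used with positive probability. The box it produces fits $p$. In Eq.~(\ref{product}) for this wiring, replace each $q^i$ by an integer table $t^i$ of weight $\ind(q^i)$ that fits it. A product that was zero stays zero. We therefore obtain an integer table that vanishes wherever $p$ does.

Fix Bob's input and output string, and sum over Alice's outputs, starting with the last one she receives. Each sum turns one factor into a marginal $t^i_{b_i|Y_i}$, which does not involve her input. The result $\prod_it^i_{b_i|Y_i}$ is independent of $X$. The same holds with the parties exchanged, so the table is non-signalling. Summing in the same way over Bob's outputs shows that its weight is $\prod_i\ind(q^i)$. \hfill$\Box$

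\noindent{\bf Proof of Theorem~\ref{index}.} The $d$-box has index $d$, so the condition is necessary. Suppose that it holds. Let $\mathcal A$ be the affine space of real tables of weight one that fit $p$. Dividing an integer table of weight $\ind(p)$ by its weight gives a point of $\mathcal A$ with entries in $\Z[1/d]$. The directions of $\mathcal A$ are the solutions of a homogeneous integer system, so they have a basis of integer tables. The points with entries in $\Z[1/d]$ are therefore dense in $\mathcal A$.

All points of $\mathcal A$ near $p$ are non-negative, and so are boxes. Take a small simplex in $\mathcal A$ with $p$ in its interior, and move its corners slightly so that their entries lie in $\Z[1/d]$. (If $\mathcal A$ is a single point, $p$ itself has such entries.) Then $p$ is a mixture of finitely many boxes, each of which is a wiring of $d$-boxes by Theorem~\ref{main}. \hfill$\Box$

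With two inputs each, or two outputs each, the $d$-boxes needed never have more outputs than the target \cite{blmppr,jm,bp}. Two examples show that this fails as soon as one party has a third input or a third output.

\paragraph*{A third input.}
Let $X\in\{0,1\}$ and $Y\in\{0,1,2\}$. Alice outputs $(i,s)$, where $0\leq i<k$ and $s\in\{0,1\}$, with probability proportional to $2^i$. Bob outputs $(i,s)$ if $Y=0$, and $(i,s\oplus X)$ if $Y=1$. If $Y=2$ and $X=0$, he outputs $i$. If $Y=2$ and $X=1$, he outputs $i-1$ when $s=0$ and $i>0$, and $k-1$ otherwise. This box is non-signalling, and a table that fits it is determined by Alice's marginals. The three values of $Y$ force these to be independent of $X$, independent of $s$, and doubled at each step in $i$. So the box is a vertex, with $2k$ outputs and denominator $2^{k+1}-2$. With six outputs it already needs the prime $7$.

\paragraph*{A third output.}
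Let $X\in\{*,0,\ldots,N\}$ and $a\in\{0,1\}$, with $p_{1|*}=1/N$ and otherwise $p_{1|X}=X/N$. Let $Y\in\{0,\ldots,N-1\}$, and let $b=0,1,2$ have probabilities $Y/N$, $1/N$ and $1-(Y+1)/N$. The event $a=1$ is to coincide with $b=0$ when $X=Y$, with $b=1$ when $X=*$, and with $b\neq2$ when $X=Y+1$. For other input pairs the outputs are independent. In a fitting table of weight $W$, Alice's marginal $t_{1|X}$ goes from $0$ at $X=0$ to $W$ at $X=N$, in equal steps $t_{1|*}$. The index is thus $N$, which is arbitrary.

The arithmetic obstruction disappears if the number of boxes is not fixed in advance. For two-input targets the following result is that of Ref.~\cite{bkk}.

\begin{theorem}\label{vegas}
For any $d\geq2$, every box can be simulated without error from an unlimited supply of $d$-boxes. The expected number used is bounded in terms of $d$ and the numbers of inputs and outputs.
\end{theorem}

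\noindent{\bf Proof.} There are finitely many vertices, and shared randomness can select one. By Lemma~\ref{perm} it is then enough to treat a permutation box on $N$ points. Let $M$ be the least power of $d$ with $M\geq N$. Extend every $\pi_{XY}$ to $M$ points by letting it fix the new ones. By Theorem~\ref{main} the extended box is a finite wiring of $d$-boxes. Either both parties receive one of the original points or neither does, and each knows which has happened. They repeat with fresh boxes until they do. The outputs then have the required distribution, and the expected number of attempts is $M/N<d$. \hfill$\Box$

Such conversions have a price. Barrett \emph{et al.} proved that exact conversions between $d$-boxes and $d'$-boxes are irreversible, and conjectured that this remains true when the error need only vanish asymptotically. Their two counting arguments can be made robust. We say that a simulation has error $\epsilon$ if, for every pair of inputs, it is within total variation distance $\epsilon$ of the target.

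\begin{theorem}\label{rate}
If $n$ $d$-boxes simulate $n'$ $d'$-boxes with error $\epsilon$, then
\begin{equation}
2^n\geq(1-2\epsilon)\,2^{n'},\qquad d^{\,n}\geq(1-4d'\epsilon)\,(d')^{n'}.
\end{equation}
\end{theorem}

The asymptotic rate $n'/n$ is thus at most $\min(1,\log d/\log d')$. For $d<d'$, a round trip returns at most a fraction $\log d/\log d'$ of the boxes, which proves the conjecture.

\noindent{\bf Proof.} The inputs are strings $X,Y\in\{0,1\}^{n'}$. Write $\mathbf 0$ and $\mathbf 1$ for the constant strings. As in Ref.~\cite{blmppr}, the $n$ resource boxes can be replaced by shared random values $a_i$ and a message listing Alice's $n$ input bits. Bob can then compute his final output both for $Y=\mathbf 1$ and for $Y=\mathbf 0$. The difference equals $X$ with probability at least $1-2\epsilon$. But an $n$-bit message identifies a uniformly random $X$ with probability at most $2^{n-n'}$. This gives the first inequality.

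For the second, let $\mu_X$ and $\nu_Y$ be the output distributions of Alice and Bob for a given value of the shared randomness. Consider the list
\begin{equation}
\mu_{\mathbf 1}\mbox{ shifted by }Y,\quad \nu_Y,\quad \mu_{\mathbf 0},\quad \nu_{\mathbf 0},\quad \mu_{\mathbf 1}.
\end{equation}
The distance between consecutive entries is at most the probability that the target relation fails for the corresponding inputs. Averaged over the shared randomness, it is at most $\epsilon$. Any element of $\Z_{d'}^{n'}$ is a sum of $d'-1$ binary strings, so any fixed shift moves $\mu_{\mathbf 1}$ by at most $4d'\epsilon$ on average. The mean of all the shifts is the uniform distribution, whose average distance from $\mu_{\mathbf 1}$ is therefore at most $4d'\epsilon$. But $\mu_{\mathbf 1}$ is supported on at most $d^{\,n}$ points, so this distance is at least $1-d^{\,n}/(d')^{n'}$. \hfill$\Box$

\subsection{The role of temporal order}\label{order}

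In Protocol 2 the parties pass through the boxes in opposite directions. Could they have kept to the same order? Call a simulation \emph{aligned} if both use the boxes in one order, which may depend on the shared randomness but not on inputs or outputs. We allow an infinite sequence of boxes, with final outputs that are measurable functions of the output strings.

Relabel the outputs of a permutation box so that every $\pi_{X0}$ and $\pi_{0Y}$ is the identity, and let $G$ be the group generated by the $\pi_{XY}$. A fitting table is determined by Alice's marginal for $X=0$, which can be any $G$-invariant function. So the box is a vertex exactly when $G$ is transitive.

\begin{theorem}\label{solv}
A permutation box with transitive group $G$ has an aligned simulation with $d$-boxes if and only if $G$ is solvable and $|G|$ divides a power of $d$. In that case finitely many boxes suffice.
\end{theorem}

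For example, let $X\in\{0,1\}$ and $Y\in\{0,1,2\}$, with $\pi_{11}$ a 5-cycle and $\pi_{12}$ a transposition on five points. Then $G=S_5$. This vertex is a finite wiring of 5-boxes, but it has no aligned simulation for any $d$, even with infinitely many boxes.

\noindent{\bf Proof.} Suppose that an aligned simulation exists. Fix a value of the shared randomness for which $b=\pi_{XY}(a)$ holds almost surely for all inputs. Call a map $(a_i)\mapsto(b_i)$ of strings over $\Z_d$ \emph{triangular} if each $b_i-a_i$ depends only on $a_1,\ldots,a_{i-1}$. Triangular maps form a group and preserve the uniform measure. Their actions on the first $n$ digits form a finite group $\Gamma_n$. The kernel of $\Gamma_n\to\Gamma_{n-1}$ is a direct power of $\Z_d$, so $\Gamma_n$ is solvable and its order is a power of $d$.

In an aligned wiring Alice's string is uniform, and Bob's is its image under a triangular map $T_{XY}$. If $\phi_X$ and $\psi_Y$ are the final output functions, then $\psi_YT_{XY}=\pi_{XY}\phi_X$ almost surely. It follows that
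\begin{equation}\label{hol}
\phi_0R_{XY}=\pi_{XY}\phi_0,\qquad R_{XY}=T_{0Y}^{-1}T_{XY}T_{X0}^{-1}T_{00}.
\end{equation}
The distribution of $\phi_0$ is thus $G$-invariant, and so uniform on the $N$ outputs. Choose $n$ and a function of the first $n$ digits that differs from $\phi_0$ with probability less than $1/(2N)$. Suppose that a word in the $R_{XY}^{\pm1}$ acts trivially on these digits, and let $g$ be the same word in the $\pi_{XY}^{\pm1}$. By Eq.~(\ref{hol}), $g\phi_0$ differs from $\phi_0$ with probability less than $1/N$, so $g$ is the identity. Hence $G$ is a quotient of a subgroup of $\Gamma_n$, which proves necessity.

For sufficiency we use the standard wreath product coordinates on a solvable group. Take a series $G=G_0\supset\cdots\supset G_r=\{1\}$ in which $G_i$ is normal in $G_{i-1}$, with quotient of prime order $d_i$ generated by the class of $g_i$. Each $g\in G$ is uniquely $g_1^{a_1}\cdots g_r^{a_r}$ with $0\leq a_i<d_i$. Starting from $h_0=\pi_{XY}$, define $0\leq b_i<d_i$ and $h_i\in G_i$ by
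\begin{equation}
h_{i-1}\,g_i^{a_i}=g_i^{b_i}\,h_i .
\end{equation}
Then $\pi_{XY}g=g_1^{b_1}\cdots g_r^{b_r}$. The difference $b_i-a_i \bmod d_i$ is determined by $h_{i-1}$, and hence by $X$, $Y$ and $a_1,\ldots,a_{i-1}$. Since $d_i$ divides $d$, the parties can produce the pairs $(a_i,b_i)$ in increasing order with Protocol 1. Alice then holds a uniform $g\in G$ and Bob holds $\pi_{XY}g$. Each outputs the image of the point $0$, which is uniform by transitivity. \hfill$\Box$

\section{Quantum correlations}\label{quantum}

One PR box reproduces all von Neumann measurements on a singlet \cite{cgmp}, and finitely many do so for any two-qubit state \cite{twb}. For many singlets the number required can grow exponentially \cite{bm}, and for a five-party cluster state no number is enough \cite{bp}. Ramanathan has constructed finite sets of qutrit measurements that exclude probabilities drawn from a prescribed finite set, such as $\{0,1/2,1\}$, and has related them to resources of PR type \cite{ram}. Wirings of arbitrarily many PR boxes, however, reach every dyadic rational. The index deals with all of these at once.

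Let $\mathcal B$ be a finite set of orthonormal bases of $\C^D$, and let the parties share the maximally entangled state of local dimension $D$. Alice measures in a basis $X=(x_a)\in\mathcal B$, and Bob in the complex conjugate of a basis $Y=(y_b)\in\mathcal B$. They obtain the box
\begin{equation}
p^{\mathcal B}_{ab|XY}=\frac1D\,|\langle x_a|y_b\rangle|^2 .
\end{equation}

\begin{theorem}\label{qthm}
The index of $p^{\mathcal B}$ always divides $D$. For each $D\geq3$ there is a finite $\mathcal B$ for which it equals $D$.
\end{theorem}

By Theorem~\ref{index}, finitely many $D$-boxes always suffice. For $D\geq3$, finitely many PR boxes suffice for every $\mathcal B$ if and only if $D$ is a power of two. In particular, one finite experiment on two qutrits cannot be reproduced with any finite number of PR boxes. Moreover, given any finite set of resource boxes, we can choose a prime $D\geq3$ that divides none of their indices. By Lemma~\ref{mono}, no number of copies simulates $p^{\mathcal B}$. The theorem of Dupuis \emph{et al.} \cite{dupuis}, whose counterexamples are $d$-boxes, thus holds even for quantum targets.

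The proof uses an integer version of the Kochen-Specker theorem. Related results on group-valued measures in higher dimensions appear in Ref.~\cite{hjs}. Symmetrizing about a pole and arguing by latitude are devices from proofs of Gleason's theorem \cite{gleason,ckm}, but here neither positivity nor boundedness is available.

\begin{lemma}\label{frame}
Let $e\in\C^3$ be a unit vector and $k$ a positive integer. There is a finite set of orthonormal bases, one of which contains $e$, with the following property. If an integer-valued function $\mu$ on their rays sums to $W$ on each basis, then $3\mu(e)\equiv W \pmod k$.
\end{lemma}

\noindent{\bf Proof.} We argue as if all bases were available, and check at the end that finitely many were used. Take $e=(1,0,0)$ and call $|v_0|^2$ the height of the unit vector $v=(v_0,v_1,v_2)$. The antiunitary map $Jv=(\bar v_0,-\bar v_2,\bar v_1)$ preserves heights, and $J^2=\mathrm{diag}(1,-1,-1)$. Put $c=3\mu(e)-W$ and
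\begin{equation}
H(v)=\sum_{j=0}^3\mu(J^jv)-2\,[W-\mu(e)].
\end{equation}
This function is integer-valued and $J$-invariant, and it sums to $2c$ on every basis.

If $u$ has height $0$, then $\{e,u,Ju\}$ and $\{e,J^2u,J^3u\}$ are bases, so $H(u)=0$. A ray of height $1/2$ is spanned by $v=(e+u)/\sqrt2$ for some such $u$. Since $\{v,J^2v,Ju\}$ is a basis, $H(v)=c$.

We claim that $H$ is also constant at each height $0<t<1/2$. Let $t'=1/2-t$. The rays of heights $t$ and $t'$ have the form $(\sqrt t,\sqrt{1-t}\,\xi)$ and $(\sqrt{t'},\sqrt{1-t'}\,\eta)$, with $\xi,\eta$ unit vectors in $\C^2$. They are orthogonal when
\begin{equation}\label{kappa}
\langle\eta|\xi\rangle=-\kappa,\qquad \kappa=\sqrt{\frac{tt'}{(1-t)(1-t')}}\in(0,1).
\end{equation}
The ray that completes the basis then has height $1/2$, so the two values of $H$ add up to $c$. Call $\xi$ and $\xi'$ neighbours if both satisfy Eq.~(\ref{kappa}) for the same $\eta$. Neighbours give equal values of $H$.

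Fix $\xi$ and $\eta$ satisfying Eq.~(\ref{kappa}). The neighbour relation is unitarily invariant. Hence the unitaries $U$ for which a finite chain of neighbours joins $\xi$ to $U\xi$ form a group $K$. This group contains every unitary that fixes $\xi$ and every unitary that fixes $\eta$. On the Bloch sphere these give all rotations about two axes, which are distinct because $0<\kappa<1$. Any rotation is a finite product of such rotations, so $K$ contains every unitary up to a phase. Phases cancel in commutators, so $K$ contains the commutator subgroup $SU(2)$ of $U(2)$. As $SU(2)$ is transitive on unit vectors, the claim follows.

Write $H(t)$ for the value at height $t\in[0,1/2]$. Any three non-negative numbers with sum one are the heights of some basis, because any unit vector is the first row of a unitary matrix. The heights $(t,\frac12-t,\frac12)$ give $H(\frac12-t)=c-H(t)$. The heights $(\frac12-s,\frac12-t,s+t)$ then give
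\begin{equation}
H(s+t)=H(s)+H(t),\qquad s+t\leq\tfrac12 .
\end{equation}
Therefore $c=H(\frac12)=kH(\frac1{2k})$, which is a multiple of $k$.

The last step needs only finitely many bases, with heights that are multiples of $1/(2k)$. Equating $H$ on two of their rays of equal height needs finitely many more. None of these choices depends on $\mu$. These bases and their images under powers of $J$ form the required set. \hfill$\Box$

\noindent{\bf Proof of Theorem~\ref{qthm}.} For each $X,Y$, the matrix $Dp^{\mathcal B}_{ab|XY}$ is doubly stochastic. By Birkhoff's theorem it is a mixture of permutation matrices. Choosing one of these for each $X,Y$ gives a fitting integer table with all marginals equal to one. Its weight is $D$, so the index divides $D$.

Now let $t$ be any fitting integer table, of weight $W$. If $x_a$ and $y_b$ span the same ray, then $t_{ab|XY}$ is the only entry of its row or column that can be non-zero, so $t_{a|X}=t_{b|Y}$. Both parties have every basis of $\mathcal B$ as an input. The marginals therefore define one integer function $\mu$ on rays, which sums to $W$ on each basis.

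Let $\mathcal B$ contain the standard basis $|1\rangle,\ldots,|D\rangle$. For each $j>1$, choose a three-dimensional coordinate subspace containing $|1\rangle$ and $|j\rangle$. In it take the bases of Lemma~\ref{frame} with $k=3D$, both for $e=|1\rangle$ and for $e=|j\rangle$. Complete them with the other standard vectors and add them to $\mathcal B$. The function $\mu$ has the same sum on all these triples, so $3\mu(|1\rangle)\equiv3\mu(|j\rangle)\pmod{3D}$. The $D$ numbers $\mu(|j\rangle)$ are thus congruent modulo $D$, and their sum $W$ is a multiple of $D$. \hfill$\Box$

\section{Discussion and open questions}\label{open}

The vertices found by Barrett \emph{et al.} for two inputs are a complete set of building blocks for bipartite non-signalling correlations. The only obstruction to a finite exact construction from $d$-boxes is divisibility, and it disappears when only the expected number of boxes has to be finite. Several questions remain.

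\paragraph*{Denominators.}
Theorem~\ref{main} shows how every vertex is built, but it does not list the vertices up to relabelling. For simulation the relevant question is which primes divide their denominators, for given numbers of inputs and outputs. Sec.~\ref{conv} shows that the denominators can be exponentially large.

\paragraph*{Costs.}
We have not tried to optimize Eq.~(\ref{count}) or the number of bases in Theorem~\ref{qthm}. It would be interesting to know the smallest qutrit experiment of index three, and whether the rate bound of Theorem~\ref{rate} is attained for coprime $d$ and $d'$.

\paragraph*{The reverse direction.}
We have made every vertex from $d$-boxes. We do not know whether every non-local vertex can in turn produce a PR box, even approximately. By Theorem~\ref{vegas}, an error-free conversion of this kind would make all non-local bipartite vertices interconvertible without error.

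\paragraph*{More parties.}
Bipartite boxes do not generate all multipartite ones \cite{bp}. Protocol 2 relies on there being two parties, one for each end of a chain. Whether a comparably simple family generates the vertices for three or more parties is open.

\end{document}
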